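\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\centerline{\bf Exact stability conditions for the NJL model}
\centerline{\bf with eight-quark interactions}
\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain necessary and sufficient conditions for the three-flavour
Nambu--Jona-Lasinio model with 't Hooft and eight-quark interactions to have a
single stationary phase trajectory, keeping all eighteen spin zero fields. The
stability inequalities in use since 2006 must be supplemented by
$G(3g_1+2g_2)\ge(\kappa/8)^2$. Without this condition the accepted vacuum can be
a saddle point with a tachyonic $\eta'$. With it, the absolute minimum of the
full effective potential conserves parity and, for $g_2$ below an explicit
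bound, the flavour symmetry of the current quark masses.
\end{abstract}

\section{Introduction}

Local multi-quark interactions give a simple picture of spontaneous chiral
symmetry breaking in low-energy QCD. The four-quark vertex of Nambu and
Jona-Lasinio (NJL) \cite{Nambu:1961} generates the constituent quark masses, and
the 't Hooft determinant \cite{Hooft:1976} removes the $U_A(1)$ symmetry.
Together they account for the main features of the pseudoscalar nonet
\cite{Bernard:1988}-\cite{Hatsuda:1994}.

For three flavours this combination has no ground state. The stationary phase
equations met in its bosonization have several real solutions, and the
effective potential has no lower bound \cite{Osipov:2006a}. Osipov, Hiller and
da Provid\^encia \cite{Osipov:2006} therefore added eight-quark forces and
required the real solution to be unique. For the four-, six- and eight-quark
couplings $G$, $\kappa$ and $g_1,g_2$ they obtained
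\begin{equation}
\label{old}
  g_1>0,\qquad g_1+3g_2>0,\qquad Gg_1>(\kappa/16)^2 .
\end{equation}
These inequalities have since served as the criterion for a globally stable
vacuum \cite{Osipov:2007}-\cite{Hiller:2010}.

The derivation of (\ref{old}) concerns the three diagonal scalar fields and
makes use of the smallness of isospin breaking. The off-diagonal scalars were
discussed in \cite{Osipov:2007}. In both papers the auxiliary pseudoscalar
fields are taken to vanish in the vacuum. Recently Liu \cite{Liu:2026} kept the
scalar and pseudoscalar singlets and tested the local stability of the
stationary points in these two directions at sampled backgrounds, noting that
this does not establish global stability.

Here we treat both nonets without truncation. We show that for $G>0$ and
$\kappa\ne0$ {\it the stationary phase equations have exactly one real solution
for every value of the meson fields if and only if}
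\begin{equation}
\label{new}
  g_1+3g_2\ge0,\qquad Gg_1\ge\left(\frac{\kappa}{16}\right)^2,\qquad
  G(3g_1+2g_2)\ge\left(\frac{\kappa}{8}\right)^2 .
\end{equation}
The third inequality is stronger than the second whenever $g_1>2g_2$. We then
locate the absolute minimum of the potential and obtain, for this model, an
analogue of the Vafa--Witten theorems \cite{Vafa:1984}. Finally we show that
(\ref{old}) alone does not ensure even local stability of the vacuum. As in
\cite{Osipov:2006}, we work at leading order of the stationary phase method,
with one quark loop and constant fields.

\section{The model}

We take the Lagrangian of \cite{Osipov:2006,Osipov:2009},
\begin{eqnarray}
  {\cal L}&=&\bar q(i\gamma^\mu\partial_\mu-m)q
  +\frac G2\left[(\bar q\lambda_aq)^2+(\bar qi\gamma_5\lambda_aq)^2\right]
  \nonumber\\
  &&+\,\kappa(\det\bar qP_Lq+\det\bar qP_Rq)
  +8g_1\left[(\bar q_iP_Rq_l)(\bar q_lP_Lq_i)\right]^2\nonumber\\
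  &&+\,16g_2(\bar q_iP_Rq_l)(\bar q_lP_Lq_j)(\bar q_jP_Rq_k)(\bar q_kP_Lq_i).
\end{eqnarray}
The quarks carry $N_c=3$ colours, $m=\diag(m_1,m_2,m_3)$,
$P_{L,R}=(1\mp\gamma_5)/2$, and $\tr\lambda_a\lambda_b=2\delta_{ab}$ with
$a,b=0,\ldots,8$.

Bosonization \cite{Reinhardt:1988,Osipov:2006} replaces ${\cal L}$ by
$\bar q(i\gamma^\mu\partial_\mu-\sigma-i\gamma_5\phi)q+{\cal L}_r$. The meson
fields $\sigma,\phi$ are Hermitian flavour matrices, and so are the auxiliary
fields $s=s_a\lambda_a$, $p=p_a\lambda_a$, whose components stand for
$\bar q\lambda_aq$ and $\bar qi\gamma_5\lambda_aq$. We collect them in
arbitrary complex $3\times3$ matrices,
\begin{equation}
  \M=\sigma+i\phi,\qquad \Delta=\M-m,\qquad \Psi=-(s+ip),
\end{equation}
and put $\langle X,Y\rangle=\re\tr X^\dagger Y$, $|X|^2=\langle X,X\rangle$,
\begin{equation}
  K=-\frac{\kappa}{16},\qquad \beta=\frac{3g_1+2g_2}{4}.
\end{equation}
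Then eq.~(8) of \cite{Osipov:2006} reads
$2{\cal L}_r=F(\Psi)-\langle\Delta,\Psi\rangle$, where
\begin{equation}
\label{F}
  F(\Psi)=\frac G2|\Psi|^2+K\,\re\det\Psi+\frac{g_1}{16}|\Psi|^4
  +\frac{g_2}{8}\tr(\Psi^\dagger\Psi)^2 .
\end{equation}
We denote the part of degree $n$ by $F_n$. The eighteen stationary phase
equations for real $s_a,p_a$ are
\begin{equation}
\label{spa}
  \Delta=\nabla F(\Psi)=\xi\Psi+K\,\overline{\mathrm{cof}\,\Psi}
  +\frac{g_2}{2}\Psi\Psi^\dagger\Psi,\qquad \xi=G+\frac{g_1}{4}|\Psi|^2,
\end{equation}
with $\mathrm{cof}\,\Psi$ the matrix of cofactors. For real diagonal
$\Psi=\diag(\psi_i)$ we write $F=f(\psi)$, and (\ref{spa}) becomes
\begin{equation}
\label{spad}
  \Delta_i=\xi\psi_i+K\psi_j\psi_k+\frac{g_2}{2}\psi_i^3 .
\end{equation}
From now on $i,j,k$ are distinct when they appear together. The system
(\ref{spad}), with $h_i=-\psi_i$, is the one studied in \cite{Osipov:2006}.

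If $A,B$ are unitary and $e^{i\vartheta}=\det AB^\dagger$, then
\begin{equation}
\label{cov}
  F(AZB^\dagger)=F_\vartheta(Z),
\end{equation}
where $F_\vartheta$ is (\ref{F}) with $\det Z$ replaced by
$e^{i\vartheta}\det Z$. In particular, a vacuum angle in the 't Hooft term
has no effect on the criterion (\ref{new}).

\section{Stability conditions}

\subsection{Necessity}

Suppose that (\ref{spa}) never has two solutions. We use the following remark.
A continuous function which is even under a reflection, and takes both signs,
has a zero off the mirror. Indeed, it takes both signs in an open half-space,
which is connected.

From (\ref{spad}) one finds $\Delta_1-\Delta_2=(\psi_1-\psi_2)D(\psi)$, where
\begin{equation}
\label{D}
  D(\psi)=\xi-K\psi_3+\frac{g_2}{2}(\psi_1^2+\psi_1\psi_2+\psi_2^2).
\end{equation}
If $D$ vanished at a point with $\psi_1\ne\psi_2$, the exchange
$\psi_1\leftrightarrow\psi_2$ would give a second solution with the same
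$\Delta$. Since $D(0)=G>0$, it follows that $D\ge0$ everywhere. Now
\begin{equation}
  D(t,t,\psi_3)=G-K\psi_3+\frac{g_1}{4}\psi_3^2+\frac12(g_1+3g_2)t^2 ,
\end{equation}
so the first two inequalities (\ref{new}) hold. The second implies $g_1>0$.

Next take $\Psi=(x+iy)\one$. Then $\Delta=\Delta_0\one$ with
\begin{equation}
\label{P}
  \mathrm{Im}\,\Delta_0=y\left[P(x)+\beta y^2\right],\qquad
  P(x)=G-2Kx+\beta x^2 .
\end{equation}
At a zero of the bracket with $y\ne0$, the matrices $(x\pm iy)\one$ would give
the same real $\Delta$. Hence $P\ge0$ everywhere, i.e., $G\beta\ge K^2$. This is
the third inequality. The polynomial $P$ is the one whose sign is tested
pointwise in \cite{Liu:2026}. Note that when $G\beta<K^2$ the extra solutions
are present already at $\phi=0$.

\subsection{Sufficiency}

It remains to show that no other direction in field space gives a further
condition. We do so by proving that $F$ is convex (for the general relation
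between convexity and one-to-one gradients see \cite{Ball:1980}).

Assume $g_1>0$ and $g_1+3g_2\ge0$, and consider
\begin{equation}
  H=\frac{d^2}{dt^2}F(\Psi+tX)\Big|_{t=0},\qquad |X|=1 .
\end{equation}
The useful step is to diagonalize the fluctuation $X$ and leave the background
arbitrary, because $H$ is only quadratic in $\Psi$. Write
$X=A\,\diag(v_i)B^\dagger$ with $v_i\ge0$, and $\Psi=AZB^\dagger$. Put
\begin{equation}
  x_i=v_i^2,\quad w_i=v_jv_k,\quad Z_{ii}=a_i+ib_i,\quad
  \zeta=\sum_iw_iZ_{ii},
\end{equation}
so that $\sum x_i=1$. Expanding (\ref{cov}) to second order, we obtain
\begin{equation}
\label{H}
  H=G+2K\,\re(e^{i\vartheta}\zeta)+Q,\qquad
  4Q=Q_S+Q_P+\sum_{i<j}Q_{ij},
\end{equation}
where, with $n_{ij}=|Z_{ij}|^2+|Z_{ji}|^2$,
\begin{eqnarray}
  Q_S&=&g_1\left[a\cdot a+2(v\cdot a)^2\right]+6g_2\sum_ix_ia_i^2,\\
  Q_P&=&\sum_i(g_1+2g_2x_i)b_i^2,\\
\label{Qij}
  Q_{ij}&=&g_1n_{ij}
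  +2g_2\left[(x_i+x_j)n_{ij}+2v_iv_j\,\re(Z_{ij}Z_{ji})\right].
\end{eqnarray}
We estimate the three forms in turn.

Since $2|Z_{ij}Z_{ji}|\le n_{ij}$ and $2v_iv_j\le x_i+x_j\le1$, the bracket in
(\ref{Qij}) lies between $0$ and $3n_{ij}/2$. Therefore $Q_{ij}\ge0$.

For the scalar form we claim that
\begin{equation}
\label{QS}
  Q_S\ge4g_1(w\cdot a)^2 .
\end{equation}
As $Q_S$ grows with $g_2$, it is enough to take $g_2=-g_1/3$. The difference of
the two sides is then $g_1a^TNa$, where
\begin{equation}
  N_{ii}=1-4x_jx_k,\qquad N_{ij}=2v_iv_j(1-2x_k).
\end{equation}
Let $e_2=x_1x_2+x_2x_3+x_3x_1$ and $e_3=x_1x_2x_3$. A direct calculation gives
\begin{equation}
\label{char}
  \det(z+N)=z^3+(3-4e_2)z^2+3(1-4e_2+16e_3)z+(1-4e_2)^2 .
\end{equation}
Here $e_2\le1/3$, and by Schur's inequality \cite{Hardy:1952}
$$
  1-4e_2+9e_3=\sum_ix_i(x_i-x_j)(x_i-x_k)\ge0 .
$$
Thus (\ref{char}) is positive for $z>0$. The real symmetric matrix $N$ has no
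negative eigenvalue, which proves (\ref{QS}).

For the pseudoscalar form we need
\begin{equation}
\label{tau}
  \sum_i(1+\tau x_i)b_i^2\ge(3+\tau)(w\cdot b)^2,\qquad -1\le\tau\le1 .
\end{equation}
Both sides are linear in $\tau$, so only $\tau=\pm1$ has to be checked. By
continuity we may take all $x_i>0$. By the Cauchy--Schwarz inequality it
suffices that $\sum_ix_jx_k/(1+\tau x_i)\le1/(3+\tau)$. At $\tau=-1$,
$$
  \sum_i\frac{x_jx_k}{x_j+x_k}\le\sum_i\frac{x_j+x_k}{4}=\frac12 .
$$
At $\tau=1$,
$$
  \sum_i\frac{x_jx_k}{(x_i+x_j)+(x_i+x_k)}
  \le\frac14\sum_i\left(\frac{x_jx_k}{x_i+x_j}+\frac{x_jx_k}{x_i+x_k}\right)
  =\frac14 .
$$
We apply (\ref{tau}) with $\tau=\min(1,2g_2/g_1)\ge-2/3$ and find
\begin{equation}
  Q_P\ge4\gamma(w\cdot b)^2,\qquad \gamma=\min(g_1,\beta)>0 .
\end{equation}

Together the three estimates give $Q\ge\gamma|\zeta|^2$. Hence, for all $\Psi$
and $X$,
\begin{equation}
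\label{bound}
  H\ge G-2\sqrt{G_cQ}+Q\ge G-G_c,\qquad G_c=\frac{K^2}{\min(g_1,\beta)} .
\end{equation}
The last two inequalities (\ref{new}) say precisely that $G\ge G_c$, so $F$ is
convex. Moreover $F_4\ge g_1|\Psi|^4/48$. On every straight line $F$ is
therefore a convex polynomial of degree four, and so it is strictly convex. The
function $F(\Psi)-\langle\Delta,\Psi\rangle$ grows at infinity and has exactly
one stationary point. This completes the proof of (\ref{new}).

Two further results follow. First, for real diagonal $\Psi$ and $X$ one can
choose $A,B$ real and diagonal. Then $b=0$ and (\ref{QS}) gives
\begin{equation}
\label{boundS}
  H\ge G-K^2/g_1 .
\end{equation}
Together with (\ref{D}), this shows that the first two inequalities (\ref{new})
are necessary and sufficient for the reduced system (\ref{spad}) to have a
unique solution for all $\Delta_i$. The conclusion of \cite{Osipov:2006} about
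that system thus holds for arbitrary isospin breaking.

Second, the mass dependent vertices of \cite{Osipov:2013} add to $F$ a
polynomial of degree three. Let its contribution to $H$ be at least
$-\varepsilon_2-2\varepsilon_3|\Psi|$, with $\varepsilon_3\ge0$, and suppose
that $\nu=\frac14\min(g_1,g_1+3g_2)>0$. The form $Q$ is linear in the
couplings. It is non-negative for the pair $(g_1-4\nu,g_2)$ and is at least
$\nu|\Psi|^2$ for the pair $(4\nu,0)$. Hence $|\Psi|\le\sqrt{Q/\nu}$, and by
(\ref{bound}) the solution stays unique if
\begin{equation}
\label{ext}
  G\ge\varepsilon_2+\left(\sqrt{G_c}+\varepsilon_3/\sqrt\nu\right)^2 .
\end{equation}
For the enlarged model this is only a sufficient condition.

\section{Effective potential and the ground state}

With $\Psi$ a solution of (\ref{spa}), the effective potential is
\begin{equation}
\label{V}
  V(\M)=\frac12\left[\langle\Delta,\Psi\rangle-F(\Psi)\right]
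  -\frac14\tr\Omega(\M^\dagger\M),\qquad \Omega(x)=\int_0^x\omega(x')\,dx' .
\end{equation}
The quark loop, with Pauli--Villars cutoff $\Lambda$, enters through
\begin{equation}
\label{omega}
  \omega(x)=c\left[\Lambda^2-x\ln\left(1+\frac{\Lambda^2}{x}\right)\right]
  =c\int_0^{\Lambda^2}\frac{t\,dt}{t+x},\qquad c=\frac{N_c}{2\pi^2}.
\end{equation}
For real diagonal fields (\ref{V}) is eq.~(31) of \cite{Osipov:2006}; we call
this restriction the scalar potential. The function $\omega$ is continuous,
positive and decreasing, and $t+\mu^2\ge2\mu\sqrt t$ gives
\begin{equation}
\label{max}
  \mu\,\omega(\mu^2)\le c\Lambda^3/3 .
\end{equation}
In this section we assume (\ref{new}), the physical sign $\kappa<0$, and
$m_i>0$.

\subsection{Parity}

We show that {\it $V$ attains its infimum, and every absolute minimum has the
form $\M=A\,\diag(M_i)A^\dagger$, where $M_i>m_i$ and the unitary matrix $A$
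commutes with $m$.} In particular $\phi=0$.

By convexity the bracket in (\ref{V}) equals
$F^*(\Delta)=\max_{\Psi'}[\langle\Delta,\Psi'\rangle-F(\Psi')]$. We compare $V$
with a function of three variables $d_i\ge0$,
\begin{equation}
  \tilde V(d)=\frac12\tilde f(d)-\frac14\sum_i\Omega\left((m_i+d_i)^2\right),
  \qquad \tilde f(d)=\max_{\chi_i\ge0}\left[d\cdot\chi-f(\chi)\right].
\end{equation}
Both maxima are attained at a single point. Consequently $F^*$ and $\tilde f$
are differentiable, with gradients $\Psi$ and $\chi$ \cite{Rockafellar:1970}.
They grow at least as $|\Delta|^{4/3}$ and $|d|^{4/3}$, while by (\ref{max}) the
loop terms grow at most linearly. So $V$ and $\tilde V$ attain their minima.

At any minimum of $\tilde V$ one has $\partial\tilde V/\partial d_i\ge0$, i.e.,
\begin{equation}
\label{chi}
  \chi_i\ge(m_i+d_i)\,\omega\left((m_i+d_i)^2\right)>0 .
\end{equation}
The constraints on $\chi$ are then inactive, and $\diag(\chi_i)$ is the solution
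of (\ref{spa}) for $\Delta=\diag(d_i)$. At this point
$\tilde V(d)=V(m+\diag(d_i))$, whence
\begin{equation}
\label{comp}
  \min\tilde V\ge\min V .
\end{equation}

Now let $\M=A\,\diag(M_i)B^\dagger$, $M_i\ge0$, be an absolute minimum of $V$.
The gap equation $\nabla V=0$ gives
\begin{equation}
\label{gap}
  \Psi=A\,\diag(\psi_i)B^\dagger,\qquad \psi_i=M_i\,\omega(M_i^2)\ge0 .
\end{equation}
By (\ref{spa}) and (\ref{cov}), $\Delta$ is diagonal in the same frame:
$\Delta=A\,\diag(d_ie^{i\alpha_i})B^\dagger$ with $d_i\ge0$. Hence
\begin{equation}
\label{m}
  m=A\,\diag(M_i-d_ie^{i\alpha_i})B^\dagger .
\end{equation}
The moduli of these diagonal elements are the singular values of $m$. We order
the columns of $A$ and $B$ so that $|M_i-d_ie^{i\alpha_i}|=m_i$. Then
$M_i\le m_i+d_i$.

Let $\chi$ be the maximizer in $\tilde f(d)$, and take the trial matrix
$\Psi'=A\,\diag(\chi_ie^{i\alpha_i})B^\dagger$. Since $K>0$, we have
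$F(\Psi')\le f(\chi)$, and
\begin{equation}
\label{trial}
  F^*(\Delta)\ge\langle\Delta,\Psi'\rangle-F(\Psi')\ge\tilde f(d).
\end{equation}
As $\Omega$ is strictly increasing, $V(\M)\ge\tilde V(d)\ge\min\tilde V$. In
view of (\ref{comp}), all these inequalities are equalities. This has three
consequences: $M_i=m_i+d_i$; the point $d$ minimizes $\tilde V$, so that
$\chi_i>0$; and $\Psi'=\Psi$, because the maximizer is unique.

Comparison with (\ref{gap}) yields $\psi_i=\chi_i>0$ and $e^{i\alpha_i}=1$.
Equation (\ref{m}) becomes $m=(AB^\dagger)(BmB^\dagger)$. The polar
decomposition of the positive matrix $m$ is unique, so $A=B$ and
$AmA^\dagger=m$. Finally, $d_i>0$ by (\ref{spad}), since $g_1+2g_2>0$. This
proves the statement. In particular, the absolute minimum of the scalar
potential is an absolute minimum with respect to all eighteen fields.

\subsection{Flavour symmetry}

We show next that {\it $m_i=m_j$ implies $M_i=M_j$ at every absolute minimum,
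provided that}
\begin{equation}
\label{g2}
  g_2\Lambda^8\le4/c^3\simeq1139 .
\end{equation}
The matrix $A$ then drops out and $\M$ is diagonal.

Suppose that $m_1=m_2$ and $M_1>M_2$. Then $\Delta_1>\Delta_2$, and $D\ge0$
gives $\psi_1>\psi_2$. Dividing (\ref{spad}) by $\psi_i$ and using (\ref{gap}),
we get
\begin{equation}
\label{xi}
  \xi=r(M_i^2)-\frac{m_i}{\psi_i}-\frac{K\psi_1\psi_2\psi_3}{\psi_i^2},\qquad
  r(x)=\frac1{\omega(x)}-\frac{g_2}{2}x\,\omega^2(x).
\end{equation}
The sum of the last two terms in $\xi$ is strictly larger for $i=1$ than for
$i=2$. We therefore have a contradiction as soon as $r(M_1^2)\ge r(M_2^2)$.

For $g_2\le0$ this holds because $\omega$ decreases and
$M_i^2\omega^2(M_i^2)=\psi_i^2$. For $g_2>0$, the Cauchy--Schwarz inequality
applied to (\ref{omega}) gives $\omega^2\le-\frac12c\Lambda^4\omega'$. Since also
$\omega\le c\Lambda^2$,
\begin{equation}
  r'\ge-\frac{\omega'}{\omega^2}-\frac{g_2}{2}\omega^2
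  \ge\frac{2}{c\Lambda^4}-\frac{g_2}{2}c^2\Lambda^4\ge0
\end{equation}
under (\ref{g2}). This proves the statement. We do not claim that (\ref{g2}) is
optimal.

At temperature $T$ and zero chemical potential, eq.~(10) of \cite{Osipov:2008}
replaces (\ref{omega}) by
$$
  \omega_T(x)=c\int_0^\infty\frac{du}{u^2}
  \left[1-(1+u\Lambda^2)e^{-u\Lambda^2}\right]e^{-ux}
  \sum_{n=-\infty}^\infty(-1)^ne^{-n^2/(4uT^2)} .
$$
The sum is a Jacobi theta function with values between $0$ and $1$. Thus
$\omega_T$ is continuous, positive and decreasing, and obeys (\ref{max}). The
parity result therefore holds at every $T$, and so does the flavour result for
$g_2\le0$.

\section{Instability of the pseudoscalar singlet}

Let now $\kappa<0$, and let (\ref{old}) hold with $G\beta<K^2$. The polynomial
$P$ is then negative between two positive roots $\psi_-<\psi_+$. We take equal
current masses $m_i=m_0>0$.

By (\ref{boundS}) the function $f$ is still strictly convex, and the arguments
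of Section 4 apply to the scalar potential with all matrices real and diagonal.
Its absolute minima have $M_i>m_0$. They have $M_1=M_2=M_3=M$ if $r$ is
non-decreasing for $x\ge m_0^2$, and then
\begin{equation}
\label{sym}
  \psi=M\omega(M^2),\qquad M=m_0+\psi R(\psi),\qquad
  R(\psi)=G+K\psi+\beta\psi^2 .
\end{equation}

Let us linearize (\ref{spa}) about $\Psi=\psi\one$. The scalar singlet and octet
eigenvalues are positive by (\ref{boundS}). The pseudoscalar octet and singlet
eigenvalues are $R(\psi)>0$ and $P(\psi)$. For $P(\psi)\ne0$ the solution
therefore extends to a unique smooth local branch. This is the branch from which
the meson masses are calculated in \cite{Osipov:2007}. Along
$\M=(M+i\varphi)\one$ one has $\mathrm{Im}\,\Psi_{ii}=\varphi/P(\psi)+\ldots$,
and (\ref{V}) gives
\begin{equation}
\label{eta}
  \frac{\partial^2V}{\partial\varphi^2}\Big|_{\varphi=0}
  =\frac32\left[\frac1{P(\psi)}-\omega(M^2)\right].
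\end{equation}
This is negative for $\psi_-<\psi<\psi_+$. The vacuum is then a saddle point,
and the mass term of the $\eta'$ has the tachyonic sign.

This happens for every such set of couplings, for some $\Lambda$ and $m_0$. To
see it, take $m_0=\Lambda$. By (\ref{omega}), $\mu\,\omega(\mu^2)$ decreases for
$\mu\ge\Lambda$. Since $M_1>M_2$ would imply $\psi_1>\psi_2$, the minimum is
flavour symmetric for any $g_2$. For the same reason (\ref{sym}) has a single
positive root $\psi$, which depends continuously on $\Lambda$. It tends to zero
with $\Lambda$ by (\ref{max}). It is unbounded as $\Lambda\to\infty$, for
otherwise $M/\Lambda\to1$ and $\psi\sim c(1-\ln2)\Lambda^3$. Hence it passes
through $(\psi_-,\psi_+)$. Combining this with Section 4, we conclude that {\it
among the couplings obeying (\ref{old}), the minimum of the scalar potential is
stable for all cutoffs and all positive current masses if and only if
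$G(3g_1+2g_2)\ge(\kappa/8)^2$.}

The instability occurs for light quarks as well. In GeV units take
\begin{equation}
\label{ex}
  \Lambda=1,\quad G=7,\quad \kappa=-2016,\quad g_1=2688,\quad g_2=0,\quad
  0<m_0\le0.03 .
\end{equation}
These values are an illustration and not a fit. They satisfy (\ref{old}), since
$Gg_1=18816>15876=K^2$. As $g_2=0$, the minimum obeys (\ref{sym}), with
$$
  P=7(1-12\psi)(1-24\psi),\qquad R=7(1+18\psi+288\psi^2).
$$
From (\ref{max}) we have $\psi\le c/3<0.051<1/12$, which also gives $M<\Lambda$.

For the lower bound we use $\ln(1+y^2)\le5y/6$ for $y\ge0$. (The difference of
the two sides vanishes at $y=0$ and is positive at its only interior local
minimum, $y=(6+\sqrt{11})/5$.) Thus $\omega(M^2)\ge c(1-5M/6)$. On the other
hand $\omega(M^2)=\psi/M\le1/R$, so
\begin{equation}
  \frac1{cR(\psi)}+\frac56\left[m_0+\psi R(\psi)\right]\ge1 .
\end{equation}
The left side is convex for $\psi\ge0$, because $2R'^2>RR''$ there. It is less
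than $0.97$ at $\psi=0$ and less than $0.99$ at $\psi=1/24$. Therefore
$1/24<\psi<1/12$, and (\ref{eta}) is negative.

Boundedness of the potential cannot detect this effect. As a function of $\Psi$,
with $\M=m+\nabla F(\Psi)$, the potential is $\frac12(F_2+2F_3+3F_4)$ plus a
loop term of logarithmic growth. It is bounded from below whenever $F_4$ is
positive definite, i.e., for $g_1+2g_2>0$ and $3g_1+2g_2>0$. These are the
familiar conditions of the linear sigma model \cite{Pisarski:1984}, and
(\ref{ex}) fulfils them.

\section{Summary and discussion}

The results can be stated as follows.

\noindent
(i) The inequalities (\ref{new}) are necessary and sufficient for a unique
stationary phase trajectory. They cover both spin zero nonets, arbitrary quark
masses and any vacuum angle.

\noindent
(ii) The inequalities (\ref{old}) are, up to their boundary, the exact criterion
for the diagonal scalar fields. They do not guarantee a stable ground state, as
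the example (\ref{ex}) shows.

\noindent
(iii) For $g_1>2g_2$ the lower bound on $G$ rises by the factor
$4g_1/(3g_1+2g_2)$. This is $4/3$ at $g_2=0$ and reaches $12/7$ at $g_2=-g_1/3$.

\noindent
(iv) Under (\ref{new}), with $\kappa<0$ and $m_i>0$, the ground state conserves
parity. Under (\ref{g2}) it also keeps the flavour symmetry of $m$. The usual
diagonal ansatz for the vacuum is thereby proved.

\noindent
(v) The fitted sets b, c and d of \cite{Osipov:2008} have $G=9.19$, $7.03$ and
$5.00$ GeV$^{-2}$. Their lower bounds move from $1.06$, $0.49$ and $0.32$ to
$G_c=1.77$, $0.65$ and $0.45$ GeV$^{-2}$. All three sets satisfy (\ref{new}) and
have $g_2<0$. With these couplings, (iv) applies to the potential (\ref{V}) at
all temperatures.

\noindent
(vi) For the mass dependent vertices we have only the sufficient condition
(\ref{ext}). Spin one and diquark channels, inhomogeneous condensates and meson
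loops have not been considered.

\end{document}
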